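\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{framed}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathsf{C}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{A Short Proof That Constant Query Deletion LDC's Do Not Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locally decodable code (LDC) lets a receiver recover any one message symbol from a few symbols of a corrupted codeword. Against substitutions, two queries are enough. Against a constant fraction of deletions, Gupta (STOC 2024) proved that no constant number of queries is enough, however long the codewords are. Her proof builds a deletion process together with a family of representative queries, and analyzes them through a series of coupling arguments.

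We give a short, self-contained proof of this theorem. Our adversary trims the codeword at random, cuts it in half, and recurses. The answer probabilities of the decoder then obey an exact product formula, which reduces the theorem to one lemma about moving averages of a bounded function. The proof covers adaptive decoders and all finite alphabets, and shows explicitly that messages of length $n$ require $\Omega(\log\log n)$ queries.
\end{abstract}

\tableofcontents

\section{Introduction}

Codes for deletions have been studied since the work of Levenshtein~\cite{Lev66}. A deletion moves every later symbol, so the receiver loses track of where in the codeword it is reading. This is especially damaging for \emph{locally decodable codes} (LDC's)~\cite{KT00}, whose decoders must recover a requested message symbol after reading only a few positions.

Ostrovsky and Paskin-Cherniavsky~\cite{OP15} were the first to consider LDC's for insertions and deletions, and constructed such codes with polylogarithmically many queries. Block et al.~\cite{BBGKZ20} conjectured that a constant number of queries can never suffice. Blocki et al.~\cite{BCGLZZ21} showed that a constant query code would need exponential length. Gupta~\cite{Gup24} then proved the conjecture, with an adversary that uses only deletions.

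In this work, we give a much shorter proof of Gupta's theorem. It uses nothing beyond Pythagoras' theorem and the triangle inequality in a finite-dimensional $L^2$ space.

\subsection{Our Results}

We prove the main theorem of~\cite{Gup24} with an explicit constant. The model is given in Definition~\ref{def:ldc}.

\begin{theorem}\label{thm:main}
Let $\eps>0$, let $k\ge1$, and let $\Sigma$ be a finite alphabet with at least two symbols. If $\C:\Sigma^n\to\Sigma^M$ is a $k$-query deletion LDC resilient to an $\eps$-fraction of deletions, then, regardless of $M$,
\[
    n\le\left(\frac{48k|\Sigma|^k}{\eps^2}\right)^{3\cdot5^k}.
\]
\end{theorem}

For fixed $\eps$ and $\Sigma$, this says that $k=\Omega(\log\log n)$. The decoder may be randomized and adaptive, and it may know the length of the received word. The distribution of deleted positions depends on the code, but not on the message, the requested index, or the decoder.

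Gupta also rules out constant query locally correctable codes, by combining the theorem with a reduction from~\cite{BCGLZZ21}. That deduction uses only the statement of the theorem, so we do not repeat it. We do not settle her conjecture that non-adaptive decoders need $\Omega(n)$ queries.

\subsection{Related Works}

\paragraph{Gupta's proof.}
The closest work is~\cite{Gup24}, which contains the only earlier proof that we know of. We keep its overall plan:
\begin{itemize}[itemsep=0pt]
    \item reduce all queries to constantly many representatives, by induction on the number of queries;
    \item use a monotone $L^2$ weight to select constantly many scales at which to delete;
    \item delete less at the scales that were selected for larger sets of queries.
\end{itemize}
The simplification comes from two changes.

First, we place the blocks of the deletion process on the \emph{received} word, and give each block a codeword window of fixed length. This makes the two halves of a block exactly independent given the position of their windows. The resulting identity~\eqref{eq:product} takes the place of the three query replacement lemmas of~\cite{Gup24} and their couplings.

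Second, our representatives are bounded functions rather than queries, and we allow convex combinations of them. They can therefore be defined from the code alone, before any deletions are chosen. In~\cite{Gup24} the representatives and the deletions have to be constructed together.

\paragraph{Other work on deletion LDC's.}
Deleting a random prefix and then making random deletions at many scales goes back to Blocki et al.~\cite{BCGLZZ21}. Our last step counts how many message bits one function can predict, in the manner of Katz and Trevisan~\cite{KT00}. The treatment of adaptive decoders is also essentially theirs.

\paragraph{Energy arguments.}
Lemma~\ref{lem:one} is a version of the known fact that ergodic averages in $L^2$ fluctuate only a bounded number of times~\cite{JKRW98,AR15}. Tao~\cite{Tao08} and Walsh~\cite{Wal12} use energy arguments inside an induction to control averages of products. Related regularity lemmas for strings appear in~\cite{APP13,FKT14,GHL21}. We prove everything that we use.

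\section{Technical Overview}

This section is informal, and the proof does not depend on it.

\subsection{Reduction to a Constant-Sized Set of Functions}

Fix a random deletion process. The probability that $k$ given positions of the received word show $k$ given symbols is a function of the message $x$. A decoder for $x_i$ forces one of these functions to correlate with $x_i$. We'll show that all of them lie near the convex hull of a constant-sized set. A bounded function can correlate with only constantly many of the $x_i$, so $n$ must be bounded.

To produce a block of $2^h$ received symbols, the adversary takes a slightly longer window of the codeword. It trims a fixed number of symbols, divided at random between the two ends, and then recurses on the two halves. We call $h$ the \emph{height} of the block. We view the probability of a given list of answers as a function of $x$ and of the position $t$ where the window starts. Trimming takes a moving average of this function in $t$, and halving expresses it as a product.

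\subsection{The 1-Query Case}

Let $f(x,t)$ indicate that the codeword has a given symbol at position $t$. Average $f$ over $2^j$ consecutive values of $t$. The $L^2$ norm of the result decreases with $j$, so the scales $j$ split into constantly many runs, on each of which the norm barely changes. Within a run, the average at the \emph{smallest} scale is already close to a function that varies slowly at the \emph{largest} scale. Such a function has only constantly many noticeably different shifts in the relevant range. Thus one trim per run is enough to give constantly many representatives at all heights.

\subsection{The \textit{k}-Query Case}

Consider the smallest block that contains all the queries. Each of its halves contains fewer queries, so by induction we see there a mixture of products of two representatives. There are constantly many such products, and we apply the 1-query argument to each of them in place of $f$.

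The trim that this argument assigns to a product might occur below the height where the product is formed. In that case the trim is not needed, because both factors already vary slowly at its scale.

\section{Preliminaries}

\subsection{Model Definitions}

\begin{definition}[Deletion LDC]\label{def:ldc}
A map $\C:\Sigma^n\to\Sigma^M$ is a \emph{$k$-query deletion LDC resilient to an $\eps$-fraction of deletions} if each $i\in\{1,\dots,n\}$ has a randomized decoder with the following property. For every $x\in\Sigma^n$ and every word $y$ obtained from $\C(x)$ by fewer than $\eps M$ deletions, the decoder queries at most $k$ positions of $y$ and outputs $x_i$ with probability at least $\frac12+\eps$. Queries beyond the end of $y$ return a fixed symbol.
\end{definition}

We may assume $\eps\le\frac12$, since otherwise no decoder meets the definition.

\subsection{Notation and Definitions}

Name two symbols of $\Sigma$ as $+1$ and $-1$. We use only the messages in $X=\{\pm1\}^n$. Positions in words are numbered from $0$, and positions in a codeword are read modulo $M$. Put $m=\lceil\log_2M\rceil$. A \emph{height} is an integer in $\{0,\dots,m\}$.

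A \emph{statistic} is a function $f:X\times\bbZ_M\to[0,1]$. For real functions on $X\times\bbZ_M$ we write $\|f\|=(\bbE f^2)^{1/2}$, with the uniform distribution. Two functions are \emph{$\delta$-close} if their difference has norm at most $\delta$.

\begin{definition}[Shifts and Averages]
The shift by an integer $a$ is $(T^af)(x,t)=f(x,t+a)$. An \emph{average} is a convex combination of shifts. It is an \emph{$s$-average} if it uses only shifts $T^a$ with $0\le a\le s$. For $j\in\bbZ$, let $A_j$ be the uniform average of the $T^u$ over the integers $0\le u<2^j$. In particular, $A_j$ is the identity when $j\le0$.
\end{definition}

Shifts preserve the norm. Averages commute with each other, do not increase the norm, and map statistics to statistics.

\begin{definition}[Smoothness]
For $j\in\bbZ$, a statistic $g$ is \emph{$j$-smooth} if $|g(x,t+1)-g(x,t)|\le2^{-j}$ for all $x$ and $t$.
\end{definition}

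Shifts preserve $j$-smoothness, and a $j$-smooth statistic is also $j'$-smooth for every $j'\le j$.

\section{Impossibility of \textit{k}-Query Deletion LDC's}

Fix a code $\C$ as in Theorem~\ref{thm:main}. Let $\beta=\eps/|\Sigma|^k$, and choose the integer $d$ so that $\eta:=2^{-d}$ satisfies
\begin{equation}\label{eq:eta}
    \frac{\eps\beta}{48k}<\eta\le\frac{\eps\beta}{24k}.
\end{equation}
Then $1/\eta$ is at least each of $16k$, $|\Sigma|$ and $1/\beta$. For $1\le r\le k$, put $c_r=5^rd$.

\subsection{Useful Lemmas}

We first record four elementary facts.

\begin{lemma}\label{lem:facts}
Let $f,f',g,g'$ be statistics and let $j,j'\in\bbZ$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
    \item If $j\le j'$, then $A_{j'}=SA_j$ for an average $S$ that uses only shifts occurring in $A_{j'}$.
    \item $A_jf$ is $j$-smooth.
    \item If $g$ is $j$-smooth, then $\|T^ag-T^bg\|\le|a-b|2^{-j}$, and hence $\|A_{j'}g-g\|\le2^{j'-j}$.
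    \item $\|ff'-gg'\|\le\|f-g\|+\|f'-g'\|$. If $g$ and $g'$ are $j$-smooth, then $gg'$ is $(j-1)$-smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate for $j\le0$. For $j>0$, take $S$ to be uniform over the shifts by multiples of $2^j$ in $[0,2^{j'})$, and note that $TA_jf-A_jf=2^{-j}(T^{2^j}f-f)$. Part (c) is the triangle inequality. Part (d) holds because $|uu'-vv'|\le|u-v|+|u'-v'|$ for numbers in $[0,1]$.
\end{proof}

The next lemma is the 1-query argument from the overview, stated for an arbitrary statistic.

\begin{lemma}\label{lem:one}
For every statistic $f$ and integer $c\ge1$, there are a set $\cH(f)$ of at most $\eta^{-2}$ heights and a set $\cN(f)$ of at most $2^{c+2}\eta^{-3}$ statistics with the following property.

For each height $h$, there is $h_0\in\cH(f)$ with $h_0\le h$ such that, for every $2^{h+2}$-average $R$, the statistic $RA_{h_0-c}f$ is $2\eta$-close to a convex combination of $(h-c)$-smooth members of $\cN(f)$.
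\end{lemma}

\begin{proof}
The quantity $\|A_{h-c}f\|^2$ lies in $[0,1]$, and it is nonincreasing in $h$ by Lemma~\ref{lem:facts}(a). Cutting $[0,1]$ into intervals of length $\eta^2$ therefore splits the heights into at most $\eta^{-2}$ runs of consecutive integers, on each of which this quantity varies by at most $\eta^2$.

Consider one run $\{h_0,\dots,h_1\}$, and write $f_0=A_{h_0-c}f$ and $f_1=A_{h_1-c}f$. By Lemma~\ref{lem:facts}(a), $f_1=\bbE_u[T^uf_0]$ for a random integer $u$. Expanding the square gives
\[
    \bbE_u\|T^uf_0-f_1\|^2=\|f_0\|^2-\|f_1\|^2\le\eta^2.
\]
So for some $u$, the statistic $g=T^{-u}f_1$ is $\eta$-close to $f_0$. By Lemma~\ref{lem:facts}(b), $g$ is $(h_1-c)$-smooth.

Put $h_0$ in $\cH(f)$. Cut $[0,2^{h_1+2}]$ into $2^{c+2}/\eta$ intervals of length $\eta2^{h_1-c}$. From each interval that contains an integer, select one integer $b$ and put $T^bg$ in $\cN(f)$. Doing this for all runs gives sets of the stated sizes.

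Now let $h$ lie in the run, and let $0\le a\le2^{h+2}$ be an integer. If $b$ was selected from the interval containing $a$, then Lemma~\ref{lem:facts}(c) gives
\[
    \|T^af_0-T^bg\|\le\|f_0-g\|+\|T^ag-T^bg\|\le2\eta.
\]
The statistic $T^bg$ is $(h-c)$-smooth since $h\le h_1$. Averaging over $a$ according to $R$ finishes the proof.
\end{proof}

\subsection{Deletion Pattern and a Representative Set of Statistics}

We define the representatives first, and then read off the deletions from them.

\begin{framed}
\noindent\textbf{The representatives.}
Let $\cF_1$ consist of the statistics $(x,t)\mapsto\mathbf{1}[\C(x)_t=\sigma]$ for $\sigma\in\Sigma$. For $r=1,\dots,k$ in turn, apply Lemma~\ref{lem:one} with $c=c_r$ to every member of $\cF_r$, and set
\[
    \cH_r=\bigcup_{f\in\cF_r}\cH(f),\qquad
    \cN_r=\bigcup_{f\in\cF_r}\cN(f),\qquad
    \cF_{r+1}=\bigcup_{s=1}^{r}\{gg':g\in\cN_s,\ g'\in\cN_{r+1-s}\}.
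\]

\noindent\textbf{The lengths.}
For each height $h$, let
\[
    j_h=\max\big(\{0\}\cup\{h-c_r:1\le r\le k,\ h\in\cH_r\}\big),\qquad w_h=2^{j_h}-1.
\]
Note that $j_0=w_0=0$. Put $L_0=1$ and $L_h=2L_{h-1}+w_h$ for $h\ge1$.

\medskip
\noindent\textbf{The deletions.}
The random map $\del_h$ sends a word of length $L_h$ to a subsequence of length $2^h$. The map $\del_0$ is the identity. For $h\ge1$:
\begin{enumerate}[itemsep=0pt]
    \item Pick $u\in\{0,\dots,w_h\}$ uniformly. Delete the first $u$ and the last $w_h-u$ symbols.
    \item Cut what remains into two halves of length $L_{h-1}$. Apply $\del_{h-1}$ independently to each half, and concatenate the results.
\end{enumerate}
\end{framed}

There are few representatives and few deletions.

\begin{lemma}\label{lem:size}
For $1\le r\le k$ we have $|\cN_r|\le4\cdot2^{2c_r}$. For every height $h$ we have $L_h\le(1+k\eta)2^h\le2^{h+1}$.
\end{lemma}

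\begin{proof}
We show by induction that $|\cF_r|\le\eta^32^{c_r}$. By Lemma~\ref{lem:one}, this bound implies $|\cH_r|\le\eta2^{c_r}$ and $|\cN_r|\le4\cdot2^{2c_r}$. For $r=1$ it holds because $|\Sigma|\le\eta^{-2}$. If it holds up to $r<k$, then
\[
    |\cF_{r+1}|\le16k\cdot2^{4c_r}\le\eta^{-1}2^{4c_r}\le\eta^32^{5c_r}=\eta^32^{c_{r+1}}.
\]
Next, for each height $p$ we have $w_p2^{-p}\le\sum_{r:\,p\in\cH_r}2^{-c_r}$. Therefore
\[
    \frac{L_h}{2^h}=1+\sum_{p=1}^hw_p2^{-p}\le1+\sum_{r=1}^k|\cH_r|2^{-c_r}\le1+k\eta.\qedhere
\]
\end{proof}

\subsection{Main Lemma}

A \emph{pattern} $P$ at height $h$ assigns symbols to some of the positions $0,\dots,2^h-1$. Its \emph{size} is the number of assigned positions. Define the statistic
\[
    G_{h,P}(x,t)=\Pr\Big[\del_h\big(\C(x)_t\,\C(x)_{t+1}\cdots\C(x)_{t+L_h-1}\big)\text{ agrees with }P\Big].
\]
If $P$ is empty, then $G_{h,P}=1$. For $h\ge1$, let $P'$ and $P''$ be the left and right halves of $P$, viewed as patterns at height $h-1$. Given $u$, the two halves are processed independently, from windows starting at $t+u$ and $t+u+L_{h-1}$. Hence
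\begin{equation}\label{eq:product}
    G_{h,P}=A_{j_h}\big(G_{h-1,P'}\cdot T^{L_{h-1}}G_{h-1,P''}\big).
\end{equation}

\begin{lemma}\label{lem:main}
Let $P$ be a pattern of size $r$ at height $h$, where $1\le r\le k$, and let $0\le a\le2^{h+1}$ be an integer. Then $T^aG_{h,P}$ is $(6r-3)\eta$-close to a convex combination of $(h-c_r)$-smooth members of $\cN_r$.
\end{lemma}

\begin{proof}
We induct on $r$. Let $2^\ell$ be the length of the smallest dyadic interval containing all positions assigned by $P$. At every height above $\ell$, one of the two factors in~\eqref{eq:product} equals $1$. Applying~\eqref{eq:product} repeatedly therefore gives
\[
    T^aG_{h,P}=R\Phi,\qquad R=T^{a+a'}A_{j_h}A_{j_{h-1}}\cdots A_{j_\ell},\qquad0\le a'\le\sum_{p=\ell+1}^hL_{p-1},
\]
where $\Phi$ is as follows. If $r=1$, then $\ell=0$ and $\Phi\in\cF_1$. If $r\ge2$, then $\ell\ge1$ and
\[
    \Phi=G_{\ell-1,P_1}\cdot T^{L_{\ell-1}}G_{\ell-1,P_2}
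\]
for patterns $P_1,P_2$ of sizes $s$ and $r-s$, with $1\le s<r$. The operator $R$ is a $2^{h+2}$-average, since its largest shift is at most
\[
    a+w_\ell+\sum_{p=\ell+1}^h(L_{p-1}+w_p)=a+w_\ell+L_h-L_\ell\le a+L_h\le2^{h+2}.
\]

\paragraph{Step 1: Approximating $\Phi$.}
We claim that $\Phi$ is $(6r-6)\eta$-close to a convex combination of statistics $f\in\cF_r$, each of which satisfies
\begin{equation}\label{eq:free}
    \|A_{p-c_r}f-f\|\le\eta\qquad\text{for all heights }p<\ell.
\end{equation}
If $r=1$, take $f=\Phi$. Condition~\eqref{eq:free} is then vacuous.

If $r\ge2$, the inductive hypothesis applies to both factors of $\Phi$, because $L_{\ell-1}\le2^\ell$. Multiply the two approximations. By Lemma~\ref{lem:facts}(d), the error is at most $(6s-3)\eta+(6(r-s)-3)\eta=(6r-6)\eta$. The result is a convex combination of products $f=gg'\in\cF_r$, where $g\in\cN_s$ and $g'\in\cN_{r-s}$ are both $(\ell-1-c_{r-1})$-smooth. Each such $f$ is $(\ell-2-c_{r-1})$-smooth. So for $p\le\ell-1$, Lemma~\ref{lem:facts}(c) bounds the norm in~\eqref{eq:free} by $2^{1+c_{r-1}-c_r}\le\eta$.

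\paragraph{Step 2: Applying $R$.}
Fix one such $f$, and let $h_0\le h$ be the height in $\cH(f)\subseteq\cH_r$ that Lemma~\ref{lem:one} provides for $h$. We claim that $Rf$ is $\eta$-close to $R'A_{h_0-c_r}f$ for some $2^{h+2}$-average $R'$.
\begin{itemize}
    \item If $h_0\ge\ell$, then $A_{j_{h_0}}$ is a factor of $R$, and $j_{h_0}\ge h_0-c_r$ by the definition of $j_{h_0}$. So Lemma~\ref{lem:facts}(a) gives $R=R'A_{h_0-c_r}$ exactly.
    \item If $h_0<\ell$, take $R'=R$ and use~\eqref{eq:free}.
\end{itemize}
By Lemma~\ref{lem:one}, $Rf$ is therefore $3\eta$-close to a convex combination of $(h-c_r)$-smooth members of $\cN_r$. Averaging over the statistics $f$ from Step 1 gives such an approximation of $R\Phi$, with total error at most $(6r-6)\eta+3\eta=(6r-3)\eta$.
\end{proof}

\subsection{Concluding Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The adversary.}
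Put $\tau=\lfloor\eps M/2\rfloor$, $\Delta=L_m-2^m$ and $M'=M-\tau-\Delta$. By Lemma~\ref{lem:size} and~\eqref{eq:eta}, we have $\Delta<2k\eta M\le\eps M/2$, so $(1-\eps)M<M'\le2^m$.

The adversary picks $t\in\{0,\dots,\tau\}$ uniformly, applies $\del_m$ to $\C(x)_t\cdots\C(x)_{t+L_m-1}$, and transmits the first $M'$ symbols of the result. Since $\del_m$ deletes $\Delta$ symbols in all, the last transmitted symbol comes from a position at most $\tau+\Delta+M'-1=M-1$. Thus no transmitted symbol wraps around the end of the codeword. The received word is a subsequence of $\C(x)$ of fixed length $M'$, obtained by fewer than $\eps M$ deletions.

For a real function $f$ on $X\times\bbZ_M$, define
\[
    \Lambda_i(f)=\mathop{\bbE}_{x\in X}\ \mathop{\bbE}_{0\le t\le\tau}\big[x_if(x,t)\big].
\]
Since $\tau+1>\eps M/2$, we have $|\Lambda_i(f)|\le\frac2\eps\,\bbE|f|\le\frac2\eps\|f\|$.

\medskip
\emph{Every index correlates with a representative.}
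Fix $i$, and let $\pi(x)$ be the probability that its decoder outputs $+1$ against this adversary. Then $\pi(x)\ge\frac12+\eps$ when $x_i=+1$, and $\pi(x)\le\frac12-\eps$ when $x_i=-1$. Hence $\bbE_x[x_i\pi(x)]\ge\eps$. Fix the decoder's coins so that this inequality still holds.

The decoder is now a decision tree of depth at most $k$ on words of length $M'$. The event that it outputs $+1$ is a disjoint union of at most $|\Sigma|^k$ events, each saying that the received word agrees with a pattern $P$ of size at most $k$. Such an event has probability $\bbE_{0\le t\le\tau}[G_{m,P}(x,t)]$. So one of these patterns satisfies $\Lambda_i(G_{m,P})\ge\beta$, and it is nonempty because $\Lambda_i(1)=0$.

By Lemma~\ref{lem:main}, $G_{m,P}$ is $6k\eta$-close to a convex combination of members of $\cN:=\cN_1\cup\dots\cup\cN_k$. As $\Lambda_i$ is linear, some $g\in\cN$ satisfies
\[
    \Lambda_i(g)\ge\beta-\frac{12k\eta}{\eps}\ge\frac\beta2.
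\]

\medskip
\emph{Every representative correlates with few indices.}
The functions $x_1,\dots,x_n$ are orthonormal on $X$, and $x\mapsto\bbE_{0\le t\le\tau}[g(x,t)]$ takes values in $[0,1]$. Bessel's inequality gives $\sum_i\Lambda_i(g)^2\le1$, so each $g\in\cN$ serves at most $4/\beta^2$ indices. By Lemma~\ref{lem:size},
\[
    n\le\frac{4|\cN|}{\beta^2}\le\frac{16k}{\beta^2}\cdot2^{2c_k}\le\eta^{-3}\cdot\eta^{-2\cdot5^k}\le\eta^{-3\cdot5^k}.
\]
Finally, $\eta^{-1}<48k|\Sigma|^k/\eps^2$ by~\eqref{eq:eta}.
\end{proof}

\end{document}
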